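\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Integral Homology and Torsion of Real Flag Manifolds}
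\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schubert cells of a real flag manifold $\F_\Theta=G/P_\Theta$ form a CW
complex whose incidence numbers are $0$ or $\pm2$. We prove that the
elementary divisors of its boundary operator are also $0$ or $2$, for every
noncompact real semi-simple Lie group $G$, split or not, and every parabolic
subgroup $P_\Theta$. That is, all torsion in $H_*(\F_\Theta,\Z)$ has order
two. This gives a formula for the integral homology in which the signs of the
incidence numbers do not appear. For split groups the same holds for every
local system with fiber $\Z$. The result was known for the flag manifolds of
$\mathrm{Sl}(n,\R)$ and, by direct computation, for those of finitely many
other split groups.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a noncompact real semi-simple Lie group $G$ and one of its flag
manifolds $\F_\Theta=G/P_\Theta$. The boundary operator
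$\partial\mathcal{S}_w=\sum c(w,w')\mathcal{S}_{w'}$ of the decomposition of
$\F_\Theta$ into Schubert cells was computed by Rabelo--San Martin
\cite{RSM}, after the Morse theoretic work of Kocherlakota \cite{Koc}. Each
coefficient is $0$ or $\pm2$, according to a parity condition on a root, and
its sign is expressed in \cite{RSM} through a choice of reduced
decompositions. This describes a chain complex but leaves its homology to be
found. A matrix with entries $0,\pm2$ can have arbitrary even elementary
divisors, and in general they depend on the signs.

In this paper we show that every nonzero elementary divisor of $\partial$
equals $2$. Let $n_j$ be the number of $j$-cells, and let $\tau_j$ be the rank
over $\Z_2$ of the matrix $\left(|c(w,w')|/2\right)$ between the cells of
dimensions $j+1$ and $j$. Our main result, Theorem \ref{main}, says that
\begin{equation}\label{formula}
H_j(\F_\Theta,\Z)\cong\Z^{\,n_j-\tau_j-\tau_{j-1}}\oplus(\Z_2)^{\tau_j}
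\end{equation}
for all $G$, $\Theta$ and $j$. Thus there is no odd torsion, there are no
elements of order $4$, and the signs are not needed. For split groups we prove
the same with twisted coefficients.

The strategy is to show that the operator $D=\partial/2$ has torsion-free
homology. For the classical groups we compare the Bockstein cohomology with
the rational cohomology. For the non-split exceptional groups the complex
breaks into pieces with at most sixteen cells. The main difficulty lies in the
split exceptional groups. For them we use the product of the maximal compact
subgroup $K$ to make $D$ the differential of a ring. Its $\Ext$ algebra turns
out to be a polynomial ring over $\Z$, which replaces $H^*(BK)$ at all primes,
including $2$. Two additional gradings reduce the problem to a few
calculations with polynomials. No computer calculation is used.

For $G=\mathrm{Sl}(n,\R)$ the absence of higher torsion was proved by
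Matszangosz \cite{Mat} for even flags, by Yang \cite{Yan} for complete flags
and by Hudson--Matszangosz--Wendt \cite[Theorem 9.5]{HMW} for all flags and
all twists. We include a short proof of this case because its by-products are
needed. Lambert--Rabelo \cite{LR} turned the signs of \cite{RSM} into an
algorithm and ran it for the split types $B_n,C_n,D_n$ with $n\le7$ and
$F_4,E_6,E_7$. They report groups of the form $\Z^a\oplus(\Z_2)^b$. Type $G_2$
is an example in \cite{RSM}. In Liu--Liu \cite{LL1} the elementary divisors of
$D$ determine the cellular $\mathbb{A}^1$-homology of split flag varieties,
and the absence of higher torsion appears there as a hypothesis. As far as we
know, (\ref{formula}) was not established for the types $B_n,C_n,D_n$ in
arbitrary rank, for $E_8$, or for non-split groups in general.

Several of our tools come from earlier work. The cells of $K$ were studied by
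Patr\~ao--Sandoval \cite{PS}, and the splitting of their chain complex by
characters appears in \cite{LL2}. Twisted incidence numbers go back to
Casian--Stanton \cite{CS}. The grading that we call weight corresponds to the
count of blow-ups of the Toda lattice in Casian--Kodama \cite{CK}. Modulo $2$
the operator $D$ of a split group is dual to $\Sq^2$ on the complex flag
manifold. For maximal flags the $\Sq^2$-cohomology was computed in
\cite{KKO,KO} for the classical types and $G_2,F_4,E_6$, and it was related to
the Witt theory of the group by Yagita \cite{Yag}. Differentials on nil-Hecke
rings of the kind used in Lemma \ref{hopf} occur in Khovanov--Qi \cite{KQ}.
The reductions of Section \ref{secpartial} have a $K$-theoretic analogue in
Hemmert--Zibrowius \cite{HZ}.

The plan of the paper is the following. Section \ref{sechalf} introduces $D$
and settles the cases that can be read from the incidence graph. Section
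\ref{secclassical} deals with the classical groups. The maximal and the
partial flag manifolds of the split exceptional groups are the subjects of
Sections \ref{secmax} and \ref{secpartial}. The results are put together in
Section \ref{secfinal}.

\subsection*{Notation}

Let $\g=\mathfrak{k}\oplus\mathfrak{s}$ be a Cartan decomposition and
$\mathfrak{a}\subset\mathfrak{s}$ a maximal abelian subspace. We write
$\Sigma=\{\alpha_i\}$ for the simple restricted roots, $\W$ for the Weyl group
and $r_\gamma$ for the reflection in a root $\gamma$, with
$r_i=r_{\alpha_i}$. For an indivisible root put
$d_\gamma=\dim\g_\gamma+\dim\g_{2\gamma}$. Let
$\rho=\frac12\sum_{\gamma>0}(\dim\g_\gamma)\gamma$. If $\alpha$ is simple and
$2\alpha$ is not a root then $\langle\rho,\alpha^\vee\rangle=d_\alpha$.

The centralizer of $\mathfrak{a}$ in $K$ is $M$, and $\F=K/M$ is the maximal
flag manifold. For $\Theta\subset\Sigma$ we have $\F_\Theta=K/K_\Theta$. Its
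cells are indexed by the set $\W^\Theta$ of minimal representatives of
$\W/\W_\Theta$. The spaces $\g_{\pm\alpha}$, $\alpha\in\Theta$, generate a
subalgebra $\g(\Theta)$ with connected group $G(\Theta)$, and
$K(\Theta)=K\cap G(\Theta)$. Simple roots are numbered as in Bourbaki, and
subsets of $\Sigma$ are denoted by their indices or by their type. In type $E$
the nodes $1,3,4,5,\dots$ form a chain and $2$ is joined to $4$.

We use the following form of the results of \cite{Koc} and
\cite[Theorems 2.8 and 3.4]{RSM}. The integer $\kappa(w,w')$ of \cite{RSM} is
$\langle\rho,\gamma^\vee\rangle$, because the function $\phi(w)$ defined there
equals $\rho-w\rho$.

\begin{teo}\label{incidence}
Let $w,w'\in\W^\Theta$. Then $c(w,w')=\pm2$ if $\ell(w')=\ell(w)-1$ and
$w'=wr_\gamma$ for an indivisible root $\gamma$ with $d_\gamma=1$ and
$\langle\rho,\gamma^\vee\rangle$ even. Otherwise $c(w,w')=0$.
\end{teo}

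For the Eilenberg--Moore spectral sequences, both topological and algebraic,
we refer to \cite{McC}.

\section{The half boundary operator}\label{sechalf}

Let $(C,\partial)$ be the cellular complex of $\F_\Theta$ with coefficients in
a local system $\Z_\chi$ with fiber $\Z$. We allow any such system if $\g$ is
split, and only the constant one otherwise. In all these cases $\partial=2D$
for an integral operator $D$ (see Lemma \ref{algebra} for the twisted case).

We say that $\Theta$, or $\F_\Theta$, is \emph{elementary} if the torsion of
$H_*(\F_\Theta,\Z_\chi)$ is annihilated by $2$ for all allowed $\chi$. By the
Smith normal form, $H(C,D)$ is the quotient of $H(C,\partial)$ by the elements
annihilated by $2$. Hence $\Theta$ is elementary if and only if the groups
$H(C,D)$ are torsion-free.

For a field $\kk$ let $h_\Theta$, or $h(\F_\Theta)$, be the sum over $\chi$ of
the cohomology of $(C,D)$ with coefficients in $\kk$. Its dimension is at
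least the one for $\kk=\Q$, and $\Theta$ is elementary if and only if equality
holds for every $\kk$. If $\operatorname{char}\kk\ne2$ then
$h_\Theta=\bigoplus_\chi H^*(\F_\Theta,\kk_\chi)$. If $\kk=\Z_2$ it is the sum
of the cohomologies of $H^*(\F_\Theta,\Z_2)$ with respect to the twisted
Bocksteins $\Sq^1+\chi$.

\subsection{The chain algebra of a split group}

Let $\g$ be split and take for $G$ the real points of the simply connected
complex group. Each simple root gives a subgroup $\mathrm{Sl}(2,\R)$. Let
$\psi_i(t)=\exp(tA_{\alpha_i})$ be its rotations and put $m_i=\psi_i(\pi)$.
The $m_i$ form a basis of $M\cong(\Z_2)^{|\Sigma|}$. Let
$\Lambda\supset\Lambda_r$ be the weight and root lattices. We identify the
characters of $M$ with $\Lambda/2\Lambda$ by
$\chi(m_i)=(-1)^{\langle\chi,\alpha_i^\vee\rangle}$ and write
$w\cdot\chi=w(\chi+\rho)-\rho$.

We have $K_\Theta=K(\Theta)M$, and the characters of $\pi_0(K_\Theta)$ are the
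$\chi$ with $\chi(m_i)=1$ for $\alpha_i\in\Theta$. They give all the local
systems $\Z_\chi$ on $\F_\Theta$, since
$\dim H^1(\F_\Theta,\Z_2)=|\Sigma\setminus\Theta|$.

Lift the cells of $\F$ to $K$. By \cite[Proposition 1.9]{RSM} the lifts have
characteristic maps $\psi_{i_1}(t_1)\cdots\psi_{i_n}(t_n)m$, where
$t_j\in[0,\pi]$, $m\in M$ and $w=r_{i_1}\cdots r_{i_n}$ is a fixed reduced
decomposition. By the multiplication rule for Bruhat double cosets the product
$K\times K\to K$ is cellular. So the cellular chains $C_*(K)$ form a
differential graded ring.

Let $T_i$ be the cell $\psi_i$ and put $T_w=T_{i_1}\cdots T_{i_n}$. The
elements $T_wm$ are a basis of $C_*(K)$. Another reduced word for $w$ gives
one of the elements $\pm T_wm$. A non-reduced word gives $0$, because its
image lies in a lower skeleton. Moreover $\partial T_i=m_i-1$, and
\begin{equation}\label{conj}
mT_im^{-1}=T_i\ \text{ if }\alpha_i(m)=1,\qquad
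mT_im^{-1}=-T_im_i\ \text{ if }\alpha_i(m)=-1,
\end{equation}
since $\psi_i(-t)=\psi_i(\pi-t)m_i$. Let $1_\chi\in\Q[M]$ be the idempotent of
the character $\chi$ and define
\[
\A=\bigoplus_{w,\chi}\Z\,T_w1_\chi\subset C_*(K)\otimes\Q,\qquad D=\partial/2 .
\]
We give $T_w1_\chi$ the degree $\ell(w)$. Its \emph{weight} is the number of
roots $\gamma>0$ with $w\gamma<0$ and $\langle\rho+\chi,\gamma^\vee\rangle$
odd. Its \emph{charge} is the class of $(\rho+\chi)-w(\rho+\chi)$ in
$\Lambda_r/2\Lambda_r$. Elements of charge $0$ are called \emph{neutral}. Let
$\A_\Theta\subset\A$ be the same construction for the group $G(\Theta)$. It
acts on $\Z$, with $1_0$ acting as the identity and the other basis elements
as zero.

\begin{lema}\label{algebra}
\begin{enumerate}
\item $(\A,D)$ is a differential graded ring, and
$T_w1_\chi=1_{w\cdot\chi}T_w1_\chi$.
\item Weight and charge are ring gradings preserved by $D$. The weight is
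congruent modulo $2$ to the height of the charge.
\item $\A$ is a semi-free right $\A_\Theta$-module, and
$C(\Theta)=\A\otimes_{\A_\Theta}\Z$ is the sum over $\chi$ of the complexes
$(C,D)$ of $\F_\Theta$. Theorem \ref{incidence} holds for $\Z_\chi$ with
$\rho+\chi$ in place of $\rho$.
\item If $\chi\neq0$ then $1_\chi N$ is acyclic for every differential left
module $N$, and likewise on the right. In particular $H(\A)=H(1_0\A1_0)$ has
its charges in the kernel of $\Lambda_r/2\Lambda_r\to\Lambda/2\Lambda$.
\end{enumerate}
\end{lema}

\begin{proof}
By (\ref{conj}) we have $T_i1_\chi=1_{r_i\cdot\chi}T_i1_\chi$. Hence a product
of basis elements is zero or, up to sign, a basis element. If $\chi(m_i)=1$
then $T_i1_\chi$ has weight $1$ and charge $\alpha_i$, and $D(T_i1_\chi)=0$.
If $\chi(m_i)=-1$ then it has weight and charge $0$, and
$D(T_i1_\chi)=-1_\chi$. Weight and charge are additive along reduced words.
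This gives (1) and (2). In the second case $r_i\cdot\chi=\chi$, and
multiplication by $-T_i1_\chi$ is a contracting homotopy, which gives (4).

Let $1'_\nu$ be the idempotents of the group generated by the $m_j$ with
$\alpha_j\notin\Theta$. The elements $T_w1'_\nu$, $w\in\W^\Theta$, are a basis
of $\A$ over $\A_\Theta$, and the filtration by $\ell(w)$ shows that $\A$ is
semi-free. So $C(\Theta)$ has the basis $T_w1_\chi$, with $w\in\W^\Theta$ and
$\chi$ a character of $\pi_0(K_\Theta)$. Now
$(\A1_\chi,\partial)\cong C_*(K)\otimes_M\Z_\chi$ is the twisted complex of
$\F$, and the projection to $\F_\Theta$ kills exactly the cells outside
$\W^\Theta$. The coefficients are given by the Leibniz rule.
\end{proof}

A homomorphism $\varepsilon:\Lambda_r\to\{\pm1\}$ defines an automorphism of
$G$, and of $K$, acting on $\g_\gamma$ by $\varepsilon(\gamma)$. The
computation (\ref{conj}) shows that it multiplies an element of charge $\nu$
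by $\varepsilon(\nu)$. So the charge is the decomposition into eigenspaces for
these automorphisms.

\subsection{Even roots}

Let $\g$ be arbitrary again and fix $\chi$. Call an indivisible root $\gamma$
\emph{even} if $d_\gamma=1$ and $\langle\rho+\chi,\gamma^\vee\rangle$ is even.
No root in $\Theta$ is even. The group $\W_{ev}$ generated by the reflections
in even roots permutes these roots. By Theorem \ref{incidence}, $(C,D)$ is a
direct sum of complexes indexed by the cosets $w\W_{ev}$.

\begin{lema}\label{matching}
If $w^{-1}\alpha$ is even for some simple root $\alpha$, then the summand of
$w\W_{ev}$ is acyclic.
\end{lema}

\begin{proof}
The hypothesis holds for every $u$ in the coset. In particular
$u^{-1}\alpha\notin\Theta$, so $u\in\W^\Theta$ implies
$r_\alpha u\in\W^\Theta$. Thus $u\mapsto r_\alpha u$ pairs off the cells of
the summand. Let $C^+$ and $C^-$ be spanned by the cells with $r_\alpha u<u$
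and $r_\alpha u>u$ respectively. By the lifting property of the Bruhat order,
the only cell of $C^-$ covered by a cell $u$ of $C^+$ is $r_\alpha u$. Its
coefficient in $Du$ is $\pm1$. Hence $D$ is injective on $C^+$ and the summand
is $C^+\oplus DC^+$.
\end{proof}

We call the other cosets \emph{essential}. Recall that a matrix is totally
unimodular if all its minors are $0$ or $\pm1$. If $D$ is totally unimodular
on the essential cosets then its homology is torsion-free.

\begin{prop}\label{minuscule}
Let $\g$ be simple and split. If $\W_\Theta$ is the stabilizer of a minuscule
weight or of a dominant root, then $\Theta$ is elementary.
\end{prop}

\begin{proof}
Let $\omega$ be this weight or root. To describe the Bruhat order we may pass
to the dual root system, so we assume that the root is short. A simple
reflection that moves $v=w\omega$ changes its height by one, except when it
exchanges a simple root with its negative. Therefore $\ell(w)=\hgt(\omega-v)$
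for $w\in\W^\Theta$, diminished by $1$ if $v$ is a negative root.

Let $w=r_\beta w'$ cover $w'$, with $\beta>0$. Then $w'\omega-w\omega$ is a
positive multiple of $\beta$. So either $\beta$ is simple, or $w'\omega=\alpha$
and $w\omega=-\alpha'$ for two adjacent simple roots. In an essential coset
the covers of the first kind have coefficient zero. Those of the second kind
form the bipartite double of the Dynkin diagram, which is a forest. A matrix
with entries $0,\pm1$ supported on a forest is totally unimodular.
\end{proof}

\subsection{Non-split groups with even short multiplicity}

\begin{prop}\label{nonsplit}
Suppose that the restricted root system has type $C_n$ or $F_4$, that the long
roots have multiplicity $1$ and that the short roots have even multiplicity
$d$. Then every $\Theta$ is elementary.
\end{prop}

\begin{proof}
In type $C_n$ the values of $\rho$ on the coroots of the positive long roots
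are the odd numbers $1+d(n-i)$. Hence $\partial=0$.

In type $F_4$ take the long roots $\pm2e_i$, $\pm e_1\pm e_2\pm e_3\pm e_4$
and the short roots $\pm e_i\pm e_j$. The cone $0<x_1<x_2<x_3<x_4$ is divided
into three chambers. We choose as positive chamber the middle one,
\[
x_2+x_3-x_1<x_4<x_1+x_2+x_3 ,
\]
which contains $\xi=(2,3,4,7)$. The other two have the wall $x_1=0$. Then
$\rho$ is $(2,2,2,4)$ plus $d$ times a weight, so the even roots are the
$\pm2e_i$. Represent $w$ by $\eta=w^{-1}\xi$. A coset of $\W_{ev}$ is the
$4$-cube of sign changes of $\eta$. If it is essential then the chamber of
$\eta$ has no wall $x_i=0$, so $\eta$ is a signed permutation of $\xi$. We
show that $D$ is totally unimodular on such a cube when $\Theta=\emptyset$.
The other $\Theta$ give submatrices.

The root hyperplanes not preserved by the $i$-th sign change come in pairs
$x_i=\pm f(x)$. Here $f$ is another coordinate (a short pair) or a signed sum
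of the three other coordinates (a long pair). Let $S_i(x)$ be the set of pairs
with $|f(x)|<|x_i|$. Counting the hyperplanes between $\xi$ and $\eta$, we see
that changing $\eta_i>0$ into $-\eta_i$ increases the length by
$1+2|S_i(\xi)\cap S_i(\eta)|$. So $D$ lowers the number of negative
coordinates, which we call the level. An edge in direction $i$ occurs in $D$
exactly when $S_i(\xi)\cap S_i(\eta)=\emptyset$.

The short pairs in $S_i(\eta)$ are constant on the cube. The four long pairs
are permuted simply transitively by the sign changes of the other three
coordinates, taken modulo a common sign. For $i\le3$ the set $S_i(\xi)$
contains one long pair, and $S_4(\xi)$ contains three.

Consider a cycle formed by edges of $D$ between two consecutive levels. It
uses at least three directions, each of them at least twice. Two of its edges
in direction $i$ have the same number of minus signs among the other three
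coordinates, so these signs are neither equal nor opposite. Both edges can
occur only if $S_i(\xi)$ and $S_i(\eta)$ each contain just one long pair. It
follows that the directions are $1,2,3$ and that $|\eta_4|=7$. So the cycle is
the middle hexagon of a face $\eta_4=\text{const}$. In this face an edge is
missing only if its three constant coordinates have the same sign. Hence the
vertex whose first three signs are opposite to that of $\eta_4$ is joined to
three vertices of the hexagon. The relation $D^2=0$ now shows that the
$3\times3$ matrix of the hexagon is singular.

In the block of $D$ between two consecutive levels, either all rows or all
columns have at most two nonzero entries. Expand a minor along rows and
columns with at most one nonzero entry for as long as possible. The result is
$0$, $\pm1$ or, up to sign, a product of determinants of cycles. The latter
vanish.
\end{proof}

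\section{Flag manifolds of the classical groups}\label{secclassical}

Here $\g$ is $\mathfrak{sl}(n,\R)$, $\mathfrak{sp}(n,\R)$ or
$\mathfrak{so}(n,q)$ with $n\le q$, and we take $K=\SO(n)$, $\U(n)$ or
$\SO(n)\times\SO(q)$. We write $L=K_\Theta$ and form $h(K/L)$ with all the
characters of $\pi_0(L)$. This is enough in the split case. Indeed, by Lemma
\ref{algebra}(4) the complex of $\chi$ is acyclic unless $w\cdot\chi=0$ for
some $w$. Such a $\chi$ comes from $\Lambda_r$ and so is trivial on the
center.

\subsection{Characteristic classes}

Define the polynomial rings
\[
\PP_{\OO(2s+1)}=\kk[p_1,\dots,p_s],\quad
\PP_{\OO(2s)}=\kk[p_1,\dots,p_{s-1},e],\quad
\PP_{\U(s)}=\kk[c_1,\dots,c_s],
\]
with $e=0$ in the first ring and $p_s=e^2$ in the second. For a product of
such groups, or an open subgroup of it, let $\PP$ be the tensor product. If
$\operatorname{char}\kk\ne2$ then $\PP_L=H^*(BL^0,\kk)$ and
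$h(K/L)=H^*(K/L^0,\kk)$, where $L^0$ is the identity component. The
Eilenberg--Moore spectral sequence gives
\begin{equation}\label{EM}
\dim h(K/L)\le\dim\Tor^{\PP_K}(\kk,\PP_L).
\end{equation}
Equality holds for $\kk=\Q$ by Cartan's theorem. The map $\PP_K\to\PP_L$ is
given by the Whitney formulas and $c(E\otimes\mathbb{C})=\sum(-1)^jp_j(E)$,
which make sense over any field.

\begin{lema}\label{modtwo}
If $K=\SO(n)$ or $\U(n)$, there is a multiplicative spectral sequence from
$\Tor^{\PP_K}(\kk,\PP_L)$ to $h(K/L)$ for $\kk=\Z_2$ as well.
\end{lema}

\begin{proof}
We use the Wu formula $\Sq^1\sw_j=\sw_1\sw_j+(j-1)\sw_{j+1}$. The ring
$H^*(B\OO(k),\Z_2)$ is polynomial on $\sw_1$, on the pairs
$\sw_{2j},\Sq^1\sw_{2j}$ with $2j<k$, and on $\sw_k$ if $k$ is even. It
follows that the sum of its cohomologies for $\Sq^1$ and $\Sq^1+\sw_1$ is
$\PP_{\OO(k)}$, with $p_j=[\sw_{2j}^2]$ and $e=[\sw_k]$. The Whitney formulas
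hold, because $\sw_{2j+1}^2=\Sq^1(\sw_{2j}\sw_{2j+1})$ and
$\sw_{2j+1}=(\Sq^1+\sw_1)\sw_{2j}$. Products of groups are treated by the
K\"unneth formula.

Passing to the subgroup of determinant one divides the cohomology ring by the
total class $\sw_1$. Multiplication by $\sw_1$ is an injective chain map from
the twist $\chi+\sw_1$ to the twist $\chi$, and the identity is a
null-homotopy of it. So the cohomology of the quotient for the twist $\chi$ is
the sum of the cohomologies for these two twists.

Thus $B=(H^*(BK,\Z_2),\Sq^1)$ and
$B'=\bigoplus_\chi(H^*(BL,\Z_2),\Sq^1+\chi)$ have cohomology $\PP_K$ and
$\PP_L$. The polynomial ring $H^*(BL,\Z_2)$ is finite over $B$ and has the
same number of variables. So it is free over $B$, with quotient
$H^*(K/L,\Z_2)$. Since $B^1=0$, the differential module $B'$ is semi-free. We
take the algebraic Eilenberg--Moore spectral sequence of $\Z_2\otimes_BB'$.
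\end{proof}

Let $H=\OO(k_1)\times\dots\times\OO(k_r)$, $m=\sum k_i$ and
$s=\sum\lfloor k_i/2\rfloor$. Denote by $E$ the standard bundle of rank $m$
over $BH$, and by $\bar p_j$, $\bar\sw_j$ the components of $p(E)^{-1}$ and
$\sw(E)^{-1}$. The classes $p_1(E),\dots,p_s(E)$ are a system of parameters of
$\PP_H$, and the higher ones vanish.

\begin{prop}\label{AC}
All flag manifolds of $\mathfrak{sl}(n,\R)$ and $\mathfrak{sp}(n,\R)$ are
elementary.
\end{prop}

\begin{proof}
It suffices to see that the right side of (\ref{EM}), which is the dimension
of a Koszul homology, does not depend on $\kk$.

For $\mathfrak{sl}(n,\R)$ we have $m=n$ and $L=H\cap\SO(n)$. If some $k_i$ is
odd, the generators of $\PP_K$ go to the regular sequence $p_1(E),\dots,p_s(E)$
and to zeros. Otherwise they go to the regular sequence
$p_1(E),\dots,p_{s-1}(E),e(E)$.

For $\mathfrak{sp}(n,\R)$ we have $L=H\times\U(n-m)$. After eliminating the
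Chern classes of $\U(n-m)$, we are left with the Koszul complex over $\PP_H$
of some zeros and of the $\bar p_j$ with $n-m<2j\le n$. There are at least $s$
of these. Since the $\bar p_j$ satisfy a linear recurrence of order $s$, the
first $s$ of them generate all the later ones. At a common zero of these $s$
classes both $p(E)$ and its inverse are polynomials, so $p(E)=1$. Hence they
form a regular sequence over every field.
\end{proof}

Let $m<n$ and let $V_m(\R^n)$ be the Stiefel manifold. Then $Y=V_m(\R^n)/H$ is
a flag manifold of $\mathfrak{sl}(n,\R)$. Let $E'$ be the orthogonal
complement of $E$ over $Y$.

\begin{coro}\label{euler}
The rank $\varrho$ of the multiplication by $e(E)$ on $h(Y)$ does not depend
on $\kk$.
\end{coro}

\begin{proof}
If some $k_i$ is odd then $e(E)=0$. Otherwise the generators of $\PP_K$ go to
a regular sequence, and the ring $h(Y)$ is the quotient of $\PP_L$ by it. The
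last term of the sequence is the Euler class or the top Pontryagin class of
$E\oplus E'$, which is divisible by $e(E)$. Replacing it by $e(E)$ gives again
a system of parameters. So $\dim h(Y)/(e(E))$ depends only on the degrees.
\end{proof}

\subsection{Isotropic flags}

\begin{prop}\label{BD}
All flag manifolds of $\mathfrak{so}(n,q)$ are elementary.
\end{prop}

\begin{proof}
An isotropic subspace is the graph of an isometry from a subspace of $\R^n$ to
a subspace of $\R^q$. Hence the flag manifolds are the components of the
spaces
\[
X=\left(V_m(\R^n)\times V_m(\R^q)\right)/H,\qquad 1\le m\le n .
\]
If $m=n$ then $X\cong\OO(n)/H\times V_n(\R^q)$, and the local systems come
from the first factor. The torsion of a real Stiefel manifold has order two
\cite{Bor,Mil}, so the K\"unneth formula applies.

Let $m<n$. Then $X\to Y$ is a bundle with fiber $V=V_m(\R^q)$, and the
inclusion $\R^n\subset\R^q$ gives a section. Let $a$ be the number of $j$ with
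$q-m<2j<q$, and let $b$ be the number of even integers among $q$ and $q-m$.
Put
\[
\nu=2^{a+b}\dim h(Y)\ \text{ if }b<2,\qquad
\nu=2^a(4\dim h(Y)-2\varrho)\ \text{ if }b=2 .
\]
This number does not depend on $\kk$. We prove that $\dim h(X)\le\nu$, with
equality over $\Q$.

\subsubsection*{Step 1: Characteristic different from two}
Let $E''$ be the complement of $E$ in $\R^q$. We compute the right side of
(\ref{EM}). The relations from $\SO(n)$ give the Koszul complex of $Y$. Those
from $\SO(q)$ can be replaced by $p_j(E'')-\bar p_j$ for $2j<q$, together with
$e(E)e(E'')$ if $q$ is even. The relations with $2j<q-m$ eliminate variables.
If $q-m$ is even, the next one adjoins $z=e(E'')$ with
$z^2=\bar p_{(q-m)/2}$, which doubles the dimension. The $a$ relations with
$2j>q-m\ge n-m$ lie in the ideal of $Y$, so each of them doubles the
dimension.

The Euler relation is zero unless $b=2$ and all $k_i$ are even. In that case
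it acts on the ring $h(Y)\oplus h(Y)z$ as multiplication by $e(E)z$. Here
$e(E)z^2=0$, because $z^2=0$ if $q>n$, while $z^2=e(E')^2$ and $e(E)e(E')=0$
if $q=n$. So this multiplication has rank $\varrho$. In all cases we obtain
$\nu$.

\subsubsection*{Step 2: Generators modulo two}
From now on the coefficients are $\Z_2$. The map $H^*(BH)\to H^*(V/H)$ is
onto. Its kernel $J=H^*(BH,V/H)$ is generated by
$\bar\sw_{q-m+1},\dots,\bar\sw_q$ and contains all later $\bar\sw_j$. The
bundle $X\to Y$ is induced from the fibration $V/H\to BH$, and the section
identifies $H^{*+1}(Y,X)$ with a summand of $H^*(X)$. We obtain an
$H^*(BH)$-linear map $\sigma:J\to H^*(X)$ of degree $-1$ that commutes with
the Steenrod squares.

Put $z_j=\sigma(\bar\sw_{j+1})$. The restriction of $z_j$ to $V$ is the
suspension of $\sw_{j+1}(E'')$. For $q-m\le j<q$ these restrictions are the
standard simple system of generators of $H^*(V)$, see \cite{Bor}. So the
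square-free monomials in these $z_j$ are a basis of $H^*(X)$ over $H^*(Y)$.
The Wu formula and the identity $\sw\bar\sw=1$ give
\[
\Sq^1z_j=\sw_1z_j+jz_{j+1},\qquad z_q=\sw_1z_{q-1}+\dots+\sw_mz_{q-m}.
\]
The module $N=\sigma(J)$ is free over $H^*(Y)$ on $z_{q-m},\dots,z_{q-1}$, and
it contains $z_j^2=\Sq^jz_j$. Hence the filtration of $H^*(X)$ by the number
of factors $z_j$ is stable under $\Sq^1+\chi$. The associated graded complex
is the exterior algebra $\bigwedge N$ over $H^*(Y)$.

\subsubsection*{Step 3: The cohomology of $\bigwedge N$}
For $q-m<2j<q$ the span $N_j$ of $z_{2j-1},z_{2j}$ is a differential
submodule. It is contracted by the $H^*(Y)$-linear map
$z_{2j}\mapsto z_{2j-1}\mapsto0$. The element $z_{2j-1}\wedge z_{2j}$ is a
cycle, so each factor $\bigwedge N_j$ doubles the dimension of the cohomology.

A complement to the $N_j$ has a basis of $b$ elements. These are $z=z_{q-m}$
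if $q-m$ is even, and
\[
x=z_{q-1}+\sum_{3\le2i+1\le m}\sw_{2i}\,z_{q-2i-1}
\]
if $q$ is even. The formulas of Step 2 give $\Sq^1z=\sw_1z$. They also give
$\Sq^1x=0$ for $m$ odd and $\Sq^1x=\sw_mz$ for $m$ even. As $\sw_m$ represents
$e(E)$, the cohomology of $\bigwedge N$, summed over $\chi$, has dimension
$\nu$. This bounds $\dim h(X)$.
\end{proof}

\section{Maximal flag manifolds of split groups}\label{secmax}

In this section and the next $\g$ is split. For a field $\kk$ put
\[
R_\Theta=\Ext_{\A_\Theta\otimes\kk}(\kk,\kk),\qquad
Q_\Theta=R_\Theta/R_\Sigma^+R_\Theta ,
\]
where $R_\Sigma^+$ is the part of positive degree and acts by restriction. The
ring $R_\Theta$ depends only on $G(\Theta)$, while $Q_\Theta$ depends also on
$G$. Both are graded by degree, weight and charge, which we count positively
on duals. The \emph{defect} of a homogeneous element is
\[
\delta=2\cdot\text{weight}-\text{degree}.
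\]
The operator $D$ raises the defect by one.

\subsection{The rings $R_\Theta$}

\begin{lema}\label{koszul}
Suppose that $R_\Sigma$ and $R_\Theta$ are concentrated in defect $0$. Then
$h_\Theta\cong\Tor^{R_\Sigma}(\kk,R_\Theta)$, and $\Tor_i$ is the part of
defect $i$. In particular $Q_\Theta$ is the part of defect $0$.
\end{lema}

\begin{proof}
This is Koszul duality, as in \cite{Kel}. We work over $\kk$ with modules
graded by weight and charge. Let $\mathcal{E}=\RHom_\A(\kk,\kk)$ and let
$\A^*$ be the linear dual of $\A$. Composition gives a map
\[
\RHom_\A(\kk,\A^*)\otimes^{\mathbb{L}}_{\mathcal{E}}\RHom_\A(N,\kk)
\longrightarrow\RHom_\A(N,\A^*)=N^*,
\]
which is an isomorphism for $N=\kk$. The ring $\A$ lies in degrees $\ge0$ and
$H_0(\A)=\kk$. So by truncation every finite-dimensional module is an iterated
extension of shifts of $\kk$, and the map is an isomorphism for $N=C(\Theta)$.
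For this $N$ the two factors have cohomology $\kk$ and $R_\Theta$, by Lemma
\ref{algebra}(3).

Now use the defect as the differential grading. It has the parity of the
degree, so no signs change. The algebra $\mathcal{E}$ and both factors have
cohomology only in defect $0$. By truncation they can be replaced by their
cohomologies.
\end{proof}

Up to rescaling the differential, $\A\otimes\Q$ is the chain algebra of $K$.
Hence $H(\A\otimes\Q)=H_*(K,\Q)$ is an exterior algebra on $\rk K$ generators
of odd degree. For $\kk=\Q$ we have $R_\Theta=H^*(BK(\Theta),\Q)$, compatibly
with restrictions and with the automorphisms $\varepsilon$.

\begin{lema}\label{rational}
For $\kk=\Q$ the ring $R_\Sigma$ has defect $0$, and the generators of
$H(\A\otimes\Q)$ have defect $1$.
\end{lema}

\begin{proof}
The spectral sequence from $\Ext_{H(\A\otimes\Q)}(\Q,\Q)$ to $R_\Sigma$ lies
in even degrees and collapses. So the two statements are equivalent. In rank
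one the generator $T_11_0$ has degree and weight $1$.

Let $|\Sigma|\ge2$, and suppose that $y$ is a homogeneous generator of
$R_\Sigma$ of degree $2d$ and nonzero defect. By induction it restricts to
zero in $R_\Theta$ for all $\Theta\ne\Sigma$. Regard $y$ as an invariant
polynomial of degree $d$ on $\mathfrak{k}$. The centralizer in $\mathfrak{k}$
of a nonzero element of $\mathfrak{s}$ is conjugate to the Lie algebra of one
of these $K(\Theta)$. So on a Cartan subalgebra of $\mathfrak{k}$, the
polynomial $y$ vanishes on the kernel of every weight of the representation
$\mathfrak{s}$. As $y\neq0$, none of these weights is zero. Then they are
roots of $\g_{\mathbb{C}}$ and define $\frac12\dim\mathfrak{s}$ distinct
hyperplanes. This gives $2d\ge\dim\mathfrak{s}=\dim K+|\Sigma|$, contrary to
$2d-1\le\dim K$.
\end{proof}

By Lemma \ref{algebra}, $\F$ is elementary exactly when $H(\A)$ is
torsion-free.

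\begin{lema}\label{polynomial}
Suppose that $\F$ is elementary. Then $H(\A)$ is an exterior algebra over $\Z$
on generators of defect $1$. For every field, $R_\Sigma$ is a polynomial ring
whose generators have the same degrees, weights and charges as over $\Q$.
\end{lema}

\begin{proof}
The lattice $H(\A)=H(\A1_0)$ is a subring of the Hopf algebra $H_*(K,\Q)$. The
isomorphism of coalgebras $H_*(K,\Q)\to H_*(\F,\Q)$ takes it onto
$H_*(\F,\Z)/\text{torsion}$, because $D$ and $\partial$ have the same cycles.
So it is a Hopf algebra over $\Z$. Its primitive elements form a direct
summand $P$. Modulo any prime, $\bigwedge P\to H(\A)$ is a map of connected
coalgebras that is injective on primitives, and so it is injective. The ranks
agree, hence $\bigwedge P=H(\A)$. We may replace a basis of $P$ by generators
homogeneous for the three gradings, since all elements of odd degree
anticommute and have square zero.

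The spectral sequence for $\Ext_\A(\Z,\Z)$ therefore starts with a polynomial
ring in even degrees and collapses. So $\Ext_\A(\Z,\Z)$ is torsion-free and
embeds in $H^*(BK,\Q)$. It is then commutative, and hence polynomial. Finally
$R_\Sigma=\Ext_\A(\Z,\Z)\otimes\kk$.
\end{proof}

\begin{lema}\label{table}
For the following pairs $\Theta$ is elementary, and over $\Q$ a homogeneous
basis of $Q_\Theta$ has the weights shown.
\[
\begin{array}{c|c|c|c|l}
\Sigma&\Theta&\mathfrak{k}&\text{Lie algebra of }K(\Theta)&\text{weights}\\ \hline
F_4&C_3&\mathfrak{sp}(3)\oplus\mathfrak{sp}(1)&\mathfrak{u}(3)&0,1,3\\
E_6&A_5&\mathfrak{sp}(4)&\mathfrak{su}(4)&0,3\\
E_7&E_6&\mathfrak{su}(8)&\mathfrak{sp}(4)&0\\
E_7&D_6&\mathfrak{su}(8)&\mathfrak{su}(4)\oplus\mathfrak{su}(4)&0,2,3,4,4,6,6,8\\
E_8&E_7&\mathfrak{so}(16)&\mathfrak{su}(8)&0,3,5,6,7,9,10,12
\end{array}
\]
\end{lema}

\begin{proof}
The first assertion is Proposition \ref{minuscule}. The embedding
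$\mathfrak{sp}(4)\subset\mathfrak{su}(8)$ is necessarily the standard one, and
for it the restriction of invariant polynomials is onto.

In the other four cases $\Theta$ consists of the simple roots orthogonal to
the highest root $\tilde\alpha$. The centralizer of $A_{\tilde\alpha}$ in
$\mathfrak{k}$ is the orthogonal sum of $\R A_{\tilde\alpha}$ and the Lie
algebra of $K(\Theta)$. So $Q_\Theta$ is the cohomology of the adjoint orbit
of $A_{\tilde\alpha}$ under $K$, divided by its K\"ahler class. These orbits
are $\mathrm{Sp}(3)/\U(3)\times S^2$, $\mathrm{Sp}(4)/\U(4)$,
$\mathrm{Gr}_4(\mathbb{C}^8)$ and $\SO(16)/\U(8)$. Their even Betti numbers,
up to the middle dimension, are
\begin{gather*}
(1,2,2,3),\qquad(1,1,1,2,2,2),\qquad(1,1,2,3,5,5,7,7,8),\\
(1,1,1,2,2,3,4,5,5,6,7,7,8,8,8).
\end{gather*}
By the hard Lefschetz theorem the graded dimensions of $Q_\Theta$ are the
successive differences. The weight is half the degree by Lemma \ref{rational}.
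\end{proof}

\subsection{The homology of the chain algebra modulo two}

Let $\Sigma$ be of type $F_4$, $E_6$, $E_7$ or $E_8$. Put
$\mathcal{H}=H(\A\otimes\Z_2)$, and let $I$ be its ideal of elements of
positive degree.

\begin{lema}\label{hopf}
If $I$ is concentrated in defects $\ge1$, then $\dim\mathcal{H}\le2^{\rk K}$.
\end{lema}

\begin{proof}
In this proof everything is taken modulo $2$. We first construct a coproduct
on $\mathcal{H}$.

Let $S$ be the symmetric algebra of $\Lambda/2\Lambda$ and $F$ its field of
fractions. Let $d$ be the derivation with $d\lambda=\lambda^2$ for
$\lambda\in\Lambda/2\Lambda$. Then $d^2=0$ and $H(S,d)=\Z_2$. Extend $d$ to
the skew group ring $F\rtimes\W$ by $d(fw)=(df)w$. The roots are nonzero in
$S$, so we can form $x_i=\alpha_i^{-1}(1+r_i)$. These elements have square
zero and satisfy the braid relations. Together with $S$ they generate the
nil-Hecke ring $\N$, which is a free left $S$-module on the products $x_w$,
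see \cite{KK}. We give $x_i$ degree $1$ and $\lambda$ degree $-1$. We have
\[
dx_i=\alpha_ix_i,\qquad
x_i\lambda=r_i(\lambda)x_i+\langle\lambda,\alpha_i^\vee\rangle .
\]
Define $\iota(T_w1_\chi)=x_w$. Then
\[
\iota(Da)=d\iota(a)+\chi'\iota(a)+\iota(a)\chi
\qquad\text{for }a\in1_{\chi'}\A1_\chi .
\]
Indeed, the two preceding relations give this for $a=T_i1_\chi$, and both
sides obey the Leibniz rule. Consequently, as complexes,
\[
\N=\bigoplus_\chi(S,d+\chi)\otimes1_\chi\A1_0,\qquad
\N\otimes_S\N=\bigoplus_{\chi,\chi'}(S,d+\chi+\chi')\otimes1_\chi\A1_0\otimes1_{\chi'}\A1_0,
\]
where $\otimes_S$ is formed with the two left module structures. By Lemma
\ref{algebra}(4) only $\chi=\chi'=0$ contributes to homology. Thus
$H(\N)=\mathcal{H}$ as a ring, and $H(\N\otimes_S\N)$ is a free right
$\mathcal{H}\otimes\mathcal{H}$-module on the class of $1\otimes1$.

The ring $\N$ acts on $\N\otimes_S\N$ from the left, by restriction of the
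diagonal action $fw(a\otimes b)=f\,wa\otimes wb$. In fact
$x_i(a\otimes b)=x_ia\otimes b+r_ia\otimes x_ib$, and $r_i=1+\alpha_ix_i$
belongs to $\N$. This action is compatible with $d$ and commutes with the
right action. So the equation $a(1\otimes1)=(1\otimes1)\Delta(a)$ defines a
homomorphism of graded rings
$\Delta:\mathcal{H}\to\mathcal{H}\otimes\mathcal{H}$. The map $\N\to S$ given
by $fw\mapsto f$ is a left $\N$-linear chain map that kills $x_w$ for $w\ne1$.
Applying it to either factor, we find
\[
\Delta(a)\in a\otimes1+1\otimes a+I\otimes I\qquad\text{for }a\in I .
\]

It follows that $\bigoplus_jI^j/I^{j+1}$ is a connected Hopf algebra generated
by the primitive elements $I/I^2$. By Milnor--Moore \cite[Theorem 6.11]{MM} it
is the restricted enveloping algebra of its primitives $\mathfrak{L}$. By the
Poincar\'e--Birkhoff--Witt theorem, $I/I^2$ generates $\mathfrak{L}$ as a
restricted Lie algebra. So $\mathfrak{L}$ has a basis $u_1,\dots,u_n$ that is
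homogeneous for degree and weight, and the ordered square-free monomials in
the $u_i$ are a basis of the algebra.

Hence $\dim\mathcal{H}=2^n$, and the class of top degree has defect
$\sum\delta(u_i)\ge n$. This class is represented by $T_{w_0}1_0$, with $w_0$
the longest element. The same cycle spans the top degree of $H_*(K,\Q)$, so
its defect is $\rk K$ by Lemma \ref{rational}.
\end{proof}

\begin{prop}\label{maximal}
The maximal flag manifold of every split group is elementary.
\end{prop}

\begin{proof}
We may assume that $\g$ is simple. The classical types were treated in Section
\ref{secclassical}. For $G_2$ the torsion is $(\Z_2)^2$ in each of the degrees
$1$ and $4$, by \cite{RSM}. We take $\Sigma=F_4,E_6,E_7,E_8$ in this order,
with $\Theta=C_3,A_5,E_6,E_7$ respectively. Each $K$ is the quotient of
$\mathrm{Sp}(3)\times\mathrm{Sp}(1)$, $\mathrm{Sp}(4)$, $\mathrm{SU}(8)$ or
$\mathrm{Spin}(16)$ by a central $2$-group. So $K$, and hence $H(\A)$, has no
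odd torsion. It remains to check the hypothesis of Lemma \ref{hopf}.

By induction and Lemma \ref{polynomial}, $H(\A_\Theta\otimes\Z_2)$ is an
exterior algebra on classes $u_j$ of defect $1$. The Eilenberg--Moore spectral
sequence converging to $H(C(\Theta)\otimes\Z_2)$ therefore starts with the
Koszul complex $\mathcal{H}\otimes\Gamma[\sigma u_j]$, in which the divided
power algebra has defect $0$. All differentials raise the defect by one. By
Lemmas \ref{koszul}, \ref{rational} and \ref{table}, the limit lies in defects
$\ge0$, and its part of defect $0$ has the weights in the table.

Let $a\ne0$ be a homogeneous element of $\mathcal{H}$ of least defect, and let
$n$ be its weight. Then $a\otimes1$ is a permanent cycle and is never a
boundary. Since $1$ has defect $0$, it follows that $\delta(a)=0$ and that $n$
occurs in the table. For $E_7$ this means $n=0$. In the other types
$\Lambda/\Lambda_r$ has odd order, so all weights of $\mathcal{H}$ are even by
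Lemma \ref{algebra}. This gives $n=0$ for $F_4$ and $E_6$, and
$n\in\{0,6,10,12\}$ for $E_8$.

In the last case one of the generators, say $u$, has weight $5$. By parity
$au=0$. So $a\otimes\sigma u$ is a cycle in filtration one. It is a permanent
cycle, and it is never a boundary because its defect is least. Thus $n+5$
occurs in the table too, which forces $n=0$. In every case $a$ has degree
$2n=0$, as required.
\end{proof}

\section{Partial flag manifolds of split groups}\label{secpartial}

Let $\kk$ be algebraically closed, of any characteristic. By Proposition
\ref{maximal} and Lemmas \ref{koszul} and \ref{polynomial}, every $R_\Theta$
is a polynomial ring in $\rk K(\Theta)$ variables, and
\begin{equation}\label{tor}
h_\Theta\cong\Tor^{R_\Sigma}(\kk,R_\Theta).
\end{equation}
In particular $Q_\Theta$ is finite-dimensional. If $\Theta$ is elementary, the
graded dimension of $Q_\Theta$ does not depend on $\kk$. So Lemma \ref{table}
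holds over $\kk$. For the same reason, a restriction between classical types
that is onto over $\Q$ is onto over $\kk$.

\subsection{Reductions}

Put $c(\Theta)=\rk K-\rk K(\Theta)$.

\begin{lema}\label{reduce}
\begin{enumerate}
\item If $\Theta$ and $\Theta'$ are conjugate under $\W$, then $h_\Theta$ and
$h_{\Theta'}$ have the same dimension in each degree. Over $\Q$ we also have
$Q_\Theta\cong Q_{\Theta'}$.
\item If $\Theta'\subset\Theta$ and $c(\Theta')=c(\Theta)$, then $R_{\Theta'}$
is free over $R_\Theta$, and $\Theta'$ is elementary if and only if $\Theta$
is.
\item Suppose that $Q_\Theta=\kk$ for all $\kk$. If $\Theta'\subset\Theta$ is
elementary for $G(\Theta)$, then it is elementary for $G$.
\item Suppose that $\dim Q_\Theta$ does not depend on $\kk$. If
$c(\Theta)\le2$, or if $R_\Sigma^+R_\Theta$ is generated by a regular sequence
for all $\kk$, then $\Theta$ is elementary.
\end{enumerate}
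\end{lema}

\begin{proof}
(1) The subgroups $K_\Theta$ and $K_{\Theta'}$ are conjugate in $K$.

(2) A finite extension of graded polynomial rings is free. Its rank is the
quotient of the products of the weights of the generators. Now use
(\ref{tor}).

(3) Choose generators of $R_\Sigma$ that restrict to the generators of
$R_\Theta$ and to zeros. Then
$h_{\Theta'}$ is the tensor product of $\Tor^{R_\Theta}(\kk,R_{\Theta'})$ with
an exterior algebra on $c(\Theta)$ generators.

(4) Write $c=c(\Theta)$. We claim that $\dim h_\Theta=2^c\dim Q_\Theta$. If
the ideal is generated by a regular sequence, the Koszul complex is isomorphic
to that of this sequence followed by $c$ zeros, and the claim is clear. In
general the Koszul homology vanishes above $c$. Its term $\Tor_c$ is
$\Ext^{\rk K(\Theta)}_{R_\Theta}(Q_\Theta,R_\Theta)$, which has the dimension
of $Q_\Theta$. Its Euler characteristic is zero if $c>0$. These facts give the
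claim for $c\le2$.
\end{proof}

Part (2) lets us replace a component $A_n$ of $\Theta$ by
$\lfloor\frac{n+1}2\rfloor A_1$, a component $D_{2n+1}$ by $D_{2n}$, and $E_6$
by $D_4$. In the exceptional systems two subsets of the same type, root
lengths included, are conjugate. The only exceptions are $3A_1$, $A_3A_1$ and
$A_5$ in $E_7$, which form two classes each, see \cite{GP}. The class of
$3A_1$ that does not meet $E_6$ is that of $\{2,5,7\}$. So it suffices to
treat the following proper subsets, where a tilde indicates short roots.
\[
\begin{array}{c|l}
F_4&\emptyset,\ A_1,\ \tilde A_1,\ A_1\tilde A_1,\ B_2,\ B_3,\ C_3\\
E_6&\emptyset,\ A_1,\ 2A_1,\ 3A_1,\ D_4\\
E_7&\text{the subsets of }E_6,\ \{2,5,7\},\ 4A_1,\ D_4A_1,\ D_6\\
E_8&\text{the subsets of }E_6,\ 4A_1,\ D_4A_1,\ D_6,\ E_7
\end{array}
\]

We need the weights and charges of the generators of $R_\Theta$. They can be
read over $\Q$ from the automorphisms $\varepsilon$. On $\SO(n)$ these are the
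conjugations by diagonal matrices of signs. On $\SO(n)\times\SO(n)$ they are
generated by the simultaneous conjugations and by the exchange of the factors.
For the exceptional types we use Lemma \ref{algebra}. From now on the index of
a generator is its weight.
\begin{itemize}
\item Type $A_{n-1}$ has neutral generators of weights $2,4,\dots$, smaller
than $n$. If $n$ is even there is also an Euler class of weight $n/2$ and
charge $\alpha_1+\alpha_3+\dots+\alpha_{n-1}$. For a component $A_1$ we denote
this class by $z$.
\item Type $D_n$ has two generators in each of the weights $2,4,\dots$,
smaller than $n$. One is neutral and the other has charge
$\alpha_{n-1}+\alpha_n$. If $n$ is even there are two more of weight $n/2$,
with the charges of the Euler classes of the two subsets $A_{n-1}$.
\item Type $C_3$ has generators $c_1,c_2,c_3$, and $c_2$ is neutral.
\item Types $F_4$ and $E_6$ have neutral generators, of weights $2,2,4,6$ and
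$2,4,6,8$.
\item Type $E_7$ has generators $c_2,\dots,c_8$. The even ones are neutral and
the odd ones have charge $\gamma=\alpha_2+\alpha_5+\alpha_7$.
\item Type $E_8$ has neutral generators
$f_2,f_4,f_6,f_8,g_8,f_{10},f_{12},f_{14}$.
\end{itemize}
An element and its restrictions are denoted by the same letter. We write
$\doteq$ for equality up to a nonzero scalar, and we say that a polynomial
\emph{contains} a monomial if the coefficient is nonzero.

\subsection{Types $F_4$ and $E_6$}

\begin{prop}\label{F4E6}
In types $F_4$ and $E_6$ every $\Theta$ is elementary.
\end{prop}

\begin{proof}
In $F_4$ the subsets $B_3$ and $C_3=\{2,3,4\}$ are covered by Proposition
\ref{minuscule}. The ring $R_{C_3}$ maps onto $R_\Theta$ for $\Theta=\{2,3\}$,
$\{2\}$ and $\{3,4\}$, which correspond to $\U(2)$, $\U(1)$ and $\SO(3)$ in
$\U(3)$. These rings are generated in weights $\le2$, and $Q_{C_3}$ vanishes
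in weight $2$. So $Q_\Theta$ is $\kk[c_1]/(c_1^2)$ in the first two cases and
$\kk$ in the third. Lemma \ref{reduce} now settles $B_2$, $A_1$, $\tilde A_1$
and $\emptyset$.

For $\Theta=\{2,4\}$ we have $R_\Theta=\kk[z,z']$, with $z$ and $z'$ of
charges $\alpha_2$ and $\alpha_4$. Restricting to $\{2\}$, and through
$\{3,4\}$ to $\{4\}$, we see that $c_1\doteq z$ and that $c_2$ contains
$z'^2$. The ideal $R_\Sigma^+R_\Theta$ contains $c_1^2$ and $c_2$, and it is
generated by neutral elements. So it equals $(z^2,z'^2)$, and Lemma
\ref{reduce}(4) applies.

In $E_6$ the subsets $D_5$ and $A_5$ are covered by Proposition
\ref{minuscule}, and $D_4$ and $3A_1$ follow from them. The ring $R_{A_5}$
maps onto $R_{A_4}$, which has only even weights. Since $Q_{A_5}$ has the
weights $0,3$, we get $Q_{A_4}=\kk$. So the subsets of $A_4$ are elementary.
\end{proof}

By Lemma \ref{reduce}(2) we have in $E_6$ that
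$\dim Q_{3A_1}=24\dim Q_{A_5}=48$, and then $\dim Q_{A_4A_1}=48/8=6$.

\subsection{Type $E_7$}

Here $Q_{E_6}=\kk$. So every subset conjugate into $E_6$ is elementary, and
its ring $Q_\Theta$ has the same dimension as in $E_6$. In particular $c_2$
and $c_4$ generate $R_{A_4}$ for every subset of type $A_4$. Hence they can be
taken as the neutral generators of weights $2$ and $4$ for the components
$A_4$, $A_5$, $D_5$, $D_6$ that occur below. Put
$\bar R_\Theta=R_\Theta/(c_2,c_4)$. The next lemma holds for any choice of
homogeneous generators.

\begin{lema}\label{E7data}
\begin{enumerate}
\item For a subset $A_4A_1$ we have $\bar R_\Theta=\kk[z]$,
$Q_\Theta=\kk[z]/(z^6)$ and $c_6\doteq z^6$.
\item For a subset $D_5$ we have $\bar R_\Theta=\kk[y_2,y_4]$ and
$c_6\doteq y_2y_4$. Moreover $c_8$ contains $y_2^4$ and $y_4^2$, and
$\dim Q_\Theta=6$.
\item For $D_6=\{2,\dots,7\}$ write $\bar R_\Theta=\kk[b_2,b_4,e_3,e_3']$,
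where the $b_j$ have charge $\beta=\alpha_2+\alpha_3$, and $e_3,e_3'$ have
charges $\gamma,\gamma+\beta$. Then $c_3\doteq e_3$ and $c_5\doteq b_2e_3'$.
There is a point at which $c_3=c_6=c_8=0$ and $c_5\ne0$.
\item For $D_5A_1=\{1,\dots,5,7\}$ we have $\bar R_\Theta=\kk[y_2,y_4,z]$,
$c_3\doteq zy_2$ and $c_5\doteq z(y_4+\lambda z^2y_2)$ for some
$\lambda\in\kk$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) This follows from $\dim Q_\Theta=6$.

(2) The odd $c_j$ restrict to zero. The only neutral monomials of weights $6$
and $8$ are $y_2y_4$, $y_2^4$ and $y_4^2$. All three must occur because
$Q_\Theta$ is finite-dimensional.

(3) The only monomials of charge $\gamma$ in weights $3$ and $5$ are $e_3$ and
$b_2e_3'$. By Lemma \ref{table}, $Q_\Theta$ has dimensions $1$ and $0$ in
these weights. So they occur in $c_3$ and $c_5$. The only generator that can
contain a power of $e_3'$ is $c_6$, so $c_6$ contains $e_3'^2$. The
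restriction to $D_5=\{2,\dots,6\}$ is onto and kills $e_3,e_3'$. By (2), on
the locus $e_3=0$ we have
\[
c_6=\lambda_1b_2b_4+\lambda_2e_3'^2,\qquad c_8=\lambda_3b_2^4+\lambda_4b_4^2,
\qquad\lambda_i\ne0 .
\]
These two polynomials have a common zero with $b_2=1$, and there $e_3'\ne0$.

(4) The $y_j$ have charge $\alpha_2+\alpha_5$, and $z$ has charge $\alpha_7$.
So only the stated monomials can occur. We must show that in $R_\Theta$ we
have $c_3\ne0$ and $c_5\notin(y_2)$. Restrict to
$\Theta'=\{2,3,4,5,7\}$, which lies also in $D_6$. The ring $R_{\Theta'}$ is
generated by $z$ and by four classes $a,b,u,u'$ of weight $2$, with charges
$0$, $\beta$, $\alpha_2+\alpha_5$ and $\alpha_3+\alpha_5$. The element $y_2$
restricts to a multiple of $u$.

The ring $R_{D_6}$ maps onto the rings of $\{2,4,5,6,7\}$, $\{3,4,5,6,7\}$ and
$\{2,3,4\}$. By their charges, $e_3$, $e_3'$ and $b_2$ go to nonzero multiples
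of the respective Euler classes. By Lemma \ref{reduce}(2) they remain nonzero
on the subsets $\{2,5,7\}$, $\{3,5,7\}$ and $\{2,3\}$ of $\Theta'$. Hence in
$R_{\Theta'}$ we have $e_3\doteq zu$, $e_3'\doteq zu'$ and $b_2\doteq b$. By
(3), in $R_{D_6}$ we have $c_3\doteq e_3$, and $c_5\doteq b_2e_3'$ modulo
$e_3$. So in $R_{\Theta'}$ we get $c_3\ne0$ and $c_5\notin(u)$.
\end{proof}

\begin{prop}\label{E7}
In type $E_7$ every $\Theta$ is elementary.
\end{prop}

\begin{proof}
The subset $D_6$ is in Lemma \ref{table}. For $A_5=\{2,4,5,6,7\}$ we have just
seen that $c_3$ restricts to the Euler class. So $Q_{A_5}=\kk$, which settles
$\{2,5,7\}$.

For $\Theta=A_5\cup\{1\}$, the charge of $c_3$ shows that it is still a
nonzero multiple of the Euler class of $A_5$. Therefore
$Q_\Theta=Q_{A_4A_1}=\kk[z]/(z^6)$, which is a complete intersection. By Lemma
\ref{reduce}(4) this settles $\Theta$, and with it $4A_1$.

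Finally let $\Theta=\{1,\dots,5,7\}$, so that $c(\Theta)=2$. The quotient
$Q_\Theta/(z)=Q_{D_5}$ has dimension $6$. By Lemma \ref{E7data}(4) the ideal
$zQ_\Theta$ is annihilated by $y_2$ and $y_4$. So it is a cyclic module over
$Q_\Theta/(y_2,y_4)=Q_{A_4A_1}=\kk[z]/(z^6)$. Modulo $zy_2$ and $zy_4$ the
only relation of weight $6$ is $c_6$, which contains $y_2y_4$. Hence
$z^6\ne0$ in $Q_\Theta$, and $\dim Q_\Theta=12$ for every $\kk$. This settles
$\Theta$, and with it $D_4A_1$.
\end{proof}

\subsection{Type $E_8$}

\begin{lema}\label{E8data}
The generators can be chosen so that $f_j$ restricts to $c_j\in R_{E_7}$ for
$j=2,4,6,8$. Modulo these four elements, $g_8\doteq c_3c_5$ and $f_{10}$
contains $c_5^2$.
\end{lema}

\begin{proof}
By Lemma \ref{table}, $Q_{E_7}$ vanishes in the weights $2,4,8$ and $11$. This
gives the first assertion for $j=2,4,8$. Now set all variables except $c_5$
and $c_6$ equal to zero. The monomial $c_5c_6$ lies in the ideal, and by its
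weight it must be a multiple of $f_6$. So $f_6$ contains $c_6$, and we may
take it as a generator. Then
$Q_{E_7}=\kk[c_3,c_5,c_7]/(g_8,f_{10},f_{12},f_{14})$. The vanishing in weight
$8$ gives $g_8\doteq c_3c_5$, and only $f_{10}$ can contain a power of $c_5$.
\end{proof}

\begin{prop}\label{E8}
In type $E_8$ every $\Theta$ is elementary.
\end{prop}

\begin{proof}
The subset $E_7$ is in Lemma \ref{table}. The elements $c_2,c_4,c_6,c_8$
generate $R_{E_6}$, so $Q_{E_6}=\kk$ and the subsets of $E_6$ are elementary.
Three cases remain. We write $J$ for the ideal generated by $f_2,f_4,f_6,f_8$
in any of the rings $R_\Theta$.

\subsubsection*{Case 1: $D_4A_1$}
First take $\Theta=\{1,\dots,5,7\}$. In $\bar R_\Theta$ the neutral elements
of weight $8$ of $J$ are spanned by $c_8$ and $z^2c_6$. By Lemma \ref{E7data}
the first contains $y_4^2$, while the second contains $z^8$ but not $y_4^2$.
The nonzero element $c_3c_5$ contains neither monomial. Hence $g_8\notin J$.

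For $\Theta=\{1,\dots,5,7\}$ or $\{1,\dots,5,8\}$ the sequence
$f_2,f_4,f_6,f_8$ is regular, because together with $z$ it is a system of
parameters. So $h_\Theta$ is the Koszul homology of $g_8,f_{10},f_{12},f_{14}$
on $R_\Theta/J$, with exterior generators of degrees $15,19,23,27$. Thus
$g_8\notin J$ if and only if $h_\Theta$ vanishes in degree $15$. The two
subsets are conjugate. By Lemma \ref{reduce}(1) we get $g_8\notin J$ for
$\{1,\dots,5,8\}$, and hence for $E_6A_1=\{1,\dots,6,8\}$. For the last subset
$R_\Theta/J=\kk[z]$, and therefore
\begin{equation}\label{E6A1}
R_\Sigma^+R_{E_6A_1}=(f_2,f_4,f_6,f_8,z^8).
\end{equation}
By Lemma \ref{reduce}(4) the subset $E_6A_1$ is elementary, and so is
$D_4A_1$.

\subsubsection*{Case 2: $4A_1$}
Take $\Theta=\{1,3,4,5,6,8\}\subset E_6A_1$, of type $A_5A_1$. Its ideal is
generated by the five elements in (\ref{E6A1}). We have
$R_\Theta/(f_2,f_4)=\kk[e_3,z]$, where $e_3$ is the Euler class of $A_5$. The
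element $f_6$ contains $e_3^2$, because in $E_6$ the ring $Q_{A_5}$ vanishes
in weight $6$. The neutral element $f_8$ is a combination of $z^2e_3^2$ and
$z^8$, so it lies in $(f_6,z^8)$. Thus the ideal is generated by the regular
sequence $f_2,f_4,f_6,z^8$. Hence $\Theta$ and $4A_1$ are elementary.

\subsubsection*{Case 3: $D_6$}
Take $\Theta=D_7=\{2,\dots,8\}$, so that $c(\Theta)=2$. The ring $R_{D_6}$ is
free over $R_{D_7}$. The restriction of $f_6$ to $D_6$ contains $e_3'^2$, so
$f_6$ is indecomposable in $R_{D_7}$. Hence
\[
R_{D_7}/(f_2,f_4,f_6)=\kk[b_2,b_4,b_6],
\]
with generators of charge $\beta$. As $R_{D_7}$ maps onto the ring of
$\{2,\dots,6\}$, the restrictions of $b_2,b_4$ can serve as the generators of
the same name in $R_{D_6}$. After subtracting a polynomial in
$f_2,f_4,b_2,b_4$, the element $b_6$ restricts to a multiple of $e_3e_3'$.
This multiple is nonzero because the restriction is injective.

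By Lemmas \ref{E7data} and \ref{E8data} we have $g_8\doteq b_2b_6$ modulo $J$
in $R_{D_6}$. By freeness the same holds in $R_{D_7}$. Also $f_8$ contains
$b_2^4$ and $b_4^2$. After rescaling $b_4$ we obtain
\[
B=R_{D_7}/(J,g_8)=\kk[b_2,b_4,b_6]/(b_4^2-b_2^4,\ b_2b_6).
\]
This ring has the basis $b_2^i$, $b_2^ib_4$, $b_6^j$, $b_4b_6^j$, with $i\ge0$
and $j\ge1$. Being neutral, $f_{10}=\mu b_2^3b_4+\mu'b_4b_6$ in $B$. At the
point of Lemma \ref{E7data}(3) the ideal $J$ and the elements $g_8$ and $b_6$
vanish, while $f_{10}\doteq c_5^2\ne0$. So $\mu\ne0$. Finally $f_{12}$
contains $b_6^2$, since no other relation can contain a power of $b_6$.

The elements $b_2f_{10}$ and $b_4f_{10}$ give the relations $b_2^4b_4=0$ and
$b_2^7=0$. Together with $f_{12}$ they show that $B/(f_{10},f_{12})$ vanishes
in all weights above $12$. So this ring is $Q_\Theta$. In weights at most $12$
the ring $B$ has dimension $15$, and the relations are spanned by the three
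independent elements $f_{10}$, $b_2f_{10}$ and $f_{12}$. Hence
$\dim Q_\Theta=12$ for every $\kk$. By Lemma \ref{reduce} the subsets $D_7$
and $D_6$ are elementary.
\end{proof}

\section{The integral homology}\label{secfinal}

\begin{teo}\label{main}
Let $\F_\Theta$ be any flag manifold of a noncompact real semi-simple Lie
group $G$. Then every nonzero torsion element of $H_*(\F_\Theta,\Z)$ has order
two, and the homology groups are given by (\ref{formula}). If $G$ is split,
the same holds with coefficients in any local system $\Z_\chi$, where the
numbers $\tau_j$ are formed with $\rho+\chi$ in place of $\rho$.
\end{teo}

\begin{proof}
By the K\"unneth formula we may assume that $\g$ is simple when proving the
assertion on torsion. If $d_\alpha\ge2$ for all simple roots then
$\partial=0$. By the classification \cite[Appendix C]{Kna}, the other simple
algebras are the following.
\begin{itemize}
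\item $\mathfrak{sl}(n,\R)$, $\mathfrak{sp}(n,\R)$ and $\mathfrak{so}(n,q)$.
They are covered by Propositions \ref{AC} and \ref{BD}.
\item $\mathfrak{su}(n,n)$, $\mathfrak{so}^*(4n)$ and $E_{7(-25)}$, of
restricted type $C$, and $E_{6(2)}$, $E_{7(-5)}$ and $E_{8(-24)}$, of
restricted type $F_4$. Their long roots have multiplicity $1$ and their short
roots have multiplicity $2$, $4$ or $8$. They are covered by Proposition
\ref{nonsplit}.
\item The split form of $G_2$. It is covered by Propositions \ref{minuscule}
and \ref{maximal}.
\item The split forms of $F_4$, $E_6$, $E_7$ and $E_8$. They are covered by
Propositions \ref{F4E6}, \ref{E7} and \ref{E8}.
\end{itemize}
So all nonzero elementary divisors of $D$ are equal to $1$. Their number in
each degree is then the rank of $D$ modulo $2$, which is $\tau_j$. This gives
(\ref{formula}).
\end{proof}

\begin{coro}\label{series}
The integral homology of $\F_\Theta$ is determined by the numbers of cells and
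the rational Poincar\'e polynomial $P_\Theta(t)$. Namely,
\[
\sum_j\tau_jt^j=\frac1{1+t}\Bigl(\sum_{w\in\W^\Theta}t^{\dim\mathcal{S}_w}-P_\Theta(t)\Bigr).
\]
\end{coro}

\medskip\noindent
\textbf{Example of $E_8$:} The maximal flag manifold of the split form has the
rational homology of $\SO(16)$. Hence $\sum\tau_jt^j$ equals
\[
\frac1{1+t}\left(\prod_{d\in\{2,8,12,14,18,20,24,30\}}\frac{1-t^d}{1-t}
\;-\;(1+t^{15})\prod_{i=1}^7(1+t^{4i-1})\right),
\]
and the total homology is $\Z^{256}\oplus(\Z_2)^{348\,364\,672}$.

\medskip\noindent
\textbf{Remark:} In \cite{LL1} the cellular $\mathbb{A}^1$-homology of a split
flag variety is expressed through the numbers $m_i(q)$ of summands
$\Z\xrightarrow{q}\Z$ of the complex $(C,D)$. By Theorem \ref{main},
$m_i(q)=0$ for all $q\ge2$. So the simplified formula, stated there under a
hypothesis on the torsion, holds in every type.

\end{document}
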